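\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of the colorful theorems]{A short proof of the colorful theorems for strong convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the colorful Carath\'eodory theorem for strong convexity, due to Holmsen and Karasev, directly from Brouwer's fixed point theorem. The argument applies to every generating set and needs no homology, no Helly-type theorem, and no approximation by smooth bodies. It also yields the ``very colorful'' version of the theorem. For strictly convex generating sets we add a second proof, by optimization.
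\end{abstract}

\maketitle

\section{Introduction}

Suppose that each of $n+1$ sets in $\mathbb R^n$ has the origin in its convex hull. By B\'ar\'any's colorful Carath\'eodory theorem~\cite{ba1982}, one can then pick a point from each set so that the origin lies in the convex hull of the chosen points. Holmsen and Karasev~\cite{hk2017} extended this result to strong convexity, where the translates of a fixed convex body take over the role of halfspaces. The non-colorful case had been settled earlier by Karasev~\cite{kar2001}.

The purpose of this note is to prove their theorem in a short and direct way. We first recall the terminology, which comes from~\cite{pol1996,balashov2000}. Convex compacta are always assumed nonempty, and $n\ge 1$.

\begin{definition}
A convex compactum $A$ is a \emph{Minkowski summand} of a convex compactum $L$ if $L=A+T$ for some convex compactum $T$. A convex body $K\subset\mathbb R^n$ is called a \emph{generating set} if every nonempty intersection of translates of $K$ is a Minkowski summand of $K$.
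\end{definition}

Examples include Euclidean balls, simplices, planar convex bodies, and products of these. A translate $K-t$ \emph{separates} a set $S$ from the origin if $S\subseteq K-t$ and $0\notin K-t$. A \emph{transversal} of $X_0,\ldots,X_n$ is a set $\{x_0,\ldots,x_n\}$ with $x_i\in X_i$ for all $i$.

\begin{theorem}[Holmsen--Karasev]
\label{theorem:main}
Let $K\subset\mathbb R^n$ be a generating set and let $X_0,\ldots,X_n$ be finite subsets of $\mathbb R^n$. If each transversal is separated from the origin by some translate of $K$, then so is one of the sets $X_i$.
\end{theorem}

The \emph{$K$-strongly convex hull} of a set is the intersection of the translates of $K$ containing it (read as $\mathbb R^n$ if there are none). In these terms, if the origin is in the hull of every $X_i$, then it is in the hull of a transversal.

The proof in~\cite{hk2017} has two parts. One is the topological colorful Helly theorem of Kalai and Meshulam~\cite{km2005}, applied through a nerve theorem for \v{C}ech cohomology. The other is a lemma from~\cite{kar2001}, stating that $A\setminus(A+T)$ is empty or acyclic for convex compacta $A$ and $T$. That lemma is proved by reducing, in several steps, to smooth and strictly convex bodies, and then retracting along a family of disjoint rays.

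More elementary tools have since appeared for the first part. Holmsen and Hubard~\cite{hh2026} obtain the colorful Helly theorem for good covers from the HEX lemma, simplicial approximation, and extension of maps over skeleta. To apply their result here, one would still have to establish the homotopical triviality of $A\setminus(A+T)$. For ordinary convexity, B\'ar\'any's theorem has been deduced from KKM-type statements by Frick and Zerbib~\cite{fz2019} and by Polyanskii~\cite{polyanskii2026}.

Our proof uses neither of the two parts. From a counterexample to Theorem~\ref{theorem:main} we construct, by two partitions of unity, a continuous map of a ball to itself without a fixed point. From~\cite{kar2001,hk2017} we keep the passage to translation vectors, and the observation that the directions in which $A$ protrudes from $A+T$ form a convex set. The number of colors enters through Kolmogorov's covering by cubes~\cite{kolmogorov1957,ostrand1965}; the coloring of a barycentric subdivision plays a similar part in~\cite{hh2026}.

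\medskip

{\em Outline of the paper.} Section~\ref{section:proof} contains the complete proof of Theorem~\ref{theorem:main}, and the remaining sections are supplements to it. In Section~\ref{section:further} the same construction gives the other two colorful theorems of~\cite{hk2017}. In Section~\ref{section:optimization} we show that for strictly convex $K$ even Brouwer's theorem can be avoided.

\section{Proof of Theorem~\ref{theorem:main}}
\label{section:proof}

We use Brouwer's theorem in its usual form: a continuous map of a convex compactum in $\mathbb R^n$ to itself has a fixed point. We also use the basic properties of the support function $s_A(p)=\max_{a\in A}(p,a)$ of a convex compactum, see~\cite[Chapter~1]{schneider}. It is convex and continuous, it satisfies $s_{A+T}=s_A+s_T$, and a point $y$ lies outside $A$ if and only if $(p,y)>s_A(p)$ for some $p$.

The first two lemmas are classical, and we include their proofs. The first goes back to Kolmogorov~\cite{kolmogorov1957}, and the second is the selection argument of Browder~\cite{browder1968}.

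\begin{lemma}
\label{lemma:cubes}
For every $r>0$ there is a locally finite covering of $\mathbb R^n$ by closed cubes of diameter less than $r$, colored with $0,1,\ldots,n$, in which cubes of the same color are pairwise disjoint.
\end{lemma}

\begin{proof}
Give color $i$ to the cubes $\prod_{k=1}^n[m_k,m_k+n]$, where all the integers $m_k$ are congruent to $i$ modulo $n+1$. These cubes are pairwise disjoint. A point is missed by color $i$ only if one of its coordinates lies in a gap $(m-1,m)$ with $m\equiv i$. Each of the $n$ coordinates thus rules out at most one of the $n+1$ colors, so every point is covered. It remains to rescale.
\end{proof}

\begin{lemma}
\label{lemma:selection}
Let $D\subset\mathbb R^n$ be compact, and for each $t\in D$ let $\Phi(t)\subseteq\mathbb R^n$ be nonempty and convex. Suppose that $U_y=\{t\in D: y\in\Phi(t)\}$ is open in $D$ for every $y\in\mathbb R^n$. Then there is a continuous map $f:D\to\mathbb R^n$ with $f(t)\in\Phi(t)$ for all $t$.
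\end{lemma}

\begin{proof}
The sets $U_y$ cover $D$. Take a finite subcover $U_{y_1},\ldots,U_{y_N}$ and a partition of unity $\lambda_1,\ldots,\lambda_N$ subordinate to it. Then $f(t)=\sum_j\lambda_j(t)y_j$ is a convex combination of points of $\Phi(t)$.
\end{proof}

We need to select points from sets $A\setminus L$, which are usually not convex. The main idea is to do this in two steps, choosing first a direction and then a point. When $A$ is a summand of $L$, both choices are made from convex sets.

\begin{lemma}
\label{lemma:outside}
Let $D\subset\mathbb R^n$ be compact and let $L\subset\mathbb R^n$ be a convex compactum. For each $t\in D$ let $A(t)$ be a Minkowski summand of $L$ that is not contained in $L$, and suppose that $A(t')\supseteq A(t)$ for all $t'\in D$ sufficiently close to $t$. Then there is a continuous map $f:D\to\mathbb R^n$ with $f(t)\in A(t)\setminus L$ for all $t$.
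\end{lemma}

\begin{proof}
Write $L=A(t)+T(t)$ and put
$$
P(t)=\{p: s_{A(t)}(p)>s_L(p)\}=\{p: s_{T(t)}(p)<0\}.
$$
The first description shows that $P(t)$ is nonempty and that $P(t')\supseteq P(t)$ for $t'$ near $t$. The second shows that $P(t)$ is convex. So Lemma~\ref{lemma:selection} gives a continuous choice $p(t)\in P(t)$. Now consider the cap
$$
\Phi(t)=\{a\in A(t): (p(t),a)>s_L(p(t))\}.
$$
It is convex and disjoint from $L$, and it is nonempty because $p(t)\in P(t)$. A given point $a\in\Phi(t)$ also lies in $\Phi(t')$ for $t'$ near $t$, since $A(t')\supseteq A(t)$ and the strict inequality persists by continuity. A second application of Lemma~\ref{lemma:selection} gives $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We may assume that all $X_i$ are nonempty, as the empty set is trivially separated from the origin. For a nonempty set $S$ put
$$
A_S=\bigcap_{x\in S}(K-x),
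$$
so that $K-t$ separates $S$ from the origin exactly when $t\in A_S\setminus K$. Let $L=K+B_\epsilon$, where $B_\epsilon$ is the closed ball of radius $\epsilon>0$ about the origin. There are finitely many transversals, so for all sufficiently small $\epsilon$ the hypothesis and the generating property give
\begin{equation}
\label{equation:summand}
A_S\not\subseteq L\quad\text{and}\quad A_S\text{ is a Minkowski summand of }L
\end{equation}
whenever $S$ is a nonempty subset of a transversal. Fix such an $\epsilon$, and let $D$ be a closed ball containing $L$ and all the translates $K-x$ with $x\in\bigcup_i X_i$.

Suppose that the conclusion fails, so that $A_{X_i}\subseteq K\subset\inte L$ for every $i$. The continuous function $t\mapsto\max_{x\in X_i}\dist(t,K-x)$ vanishes only on $A_{X_i}$. By compactness there is $r>0$ such that
\begin{equation}
\label{equation:margin}
\max_{x\in X_i}\dist(t,K-x)\ge r\quad\text{for all } i \text{ and all } t\in D\setminus\inte L.
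\end{equation}

Take the covering of Lemma~\ref{lemma:cubes} for this $r$. Label each cube $Q$ of color $i$ with a point $x(Q)\in X_i$, chosen so that
\begin{equation}
\label{equation:label}
Q\cap(K-x(Q))=\emptyset
\end{equation}
if this is possible, and arbitrarily otherwise. By~\eqref{equation:margin}, it is possible whenever $Q$ meets $D\setminus L$.

Let $S(t)$ be the set of labels of the cubes containing $t$. There is at least one such cube, and at most one of each color, so $S(t)$ is a nonempty subset of a transversal. The union of the cubes not containing $t$ is closed, so for $t'$ near $t$ we have $S(t')\subseteq S(t)$, and hence $A_{S(t')}\supseteq A_{S(t)}$. In view of~\eqref{equation:summand}, Lemma~\ref{lemma:outside} gives a continuous map $f$ on $D$ with
$$
f(t)\in A_{S(t)}\setminus L\subseteq D\setminus L.
$$

By Brouwer's theorem $f$ has a fixed point $t$. Let $Q$ be a cube containing it. Since $t\in D\setminus L$, this cube satisfies~\eqref{equation:label}. But $t\in A_{S(t)}\subseteq K-x(Q)$, a contradiction.
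\end{proof}

\section{Further Carath\'eodory-type statements}
\label{section:further}

Two variants of Theorem~\ref{theorem:main} are given in~\cite[Section~3]{hk2017}. In the first one a convex compactum $C$ replaces the origin, and a separating translate is required to be disjoint from $C$.

\begin{theorem}[Holmsen--Karasev]
Let $K$ be a generating set, $C$ a convex compactum, and $X_0,\ldots,X_n$ finite sets, all in $\mathbb R^n$. If each transversal is separated from $C$ by some translate of $K$, then so is one of the sets $X_i$.
\end{theorem}

\begin{proof}
Put $M=K+(-C)$. The translate $K-t$ separates $S$ from $C$ exactly when $t\in A_S\setminus M$. Since $K$ is a summand of $M$, statement~\eqref{equation:summand} holds for $L=M+B_\epsilon$ with small $\epsilon$. If the conclusion fails, then $A_{X_i}\subseteq M\subset\inte L$ for all $i$, and the rest of the proof of Theorem~\ref{theorem:main} applies unchanged.
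\end{proof}

The second variant extends the ``very colorful'' theorem of~\cite{arocha2009,hpt2008}. Its proof in~\cite{hk2017} additionally involves Meshulam's lemma, Alexander duality, and the K\"unneth formula. It is stated there for $K$ containing the origin and all the $X_i$ in its interior, which implies the covering assumption below. As in~\cite{hk2017,bk2021}, we use a central projection onto the boundary of a convex body.

\begin{theorem}[Holmsen--Karasev]
Let $K\subset\mathbb R^n$ be a generating set and let $X_0,\ldots,X_n$ be nonempty finite sets whose union is covered by a translate of $K$. If each transversal is separated from the origin by some translate of $K$, then so is $X_i\cup X_j$ for some $i<j$.
\end{theorem}

\begin{proof}
Let $K-c$ cover the union, so that $c\in A_S$ for every nonempty $S\subseteq\bigcup_iX_i$. Suppose that $A_{X_i\cup X_j}\subseteq K$ for all $i<j$; in particular, $c\in K$. Choose $L=K+B_\epsilon$ satisfying~\eqref{equation:summand}. By avoiding countably many values of $\epsilon$, we ensure that $\partial L=\{t:\dist(t,K)=\epsilon\}$ contains no point of $\mathbb Q^n$. By compactness there is $r>0$ such that
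\begin{equation}
\label{equation:margin2}
\max_{x\in X_i\cup X_j}\dist(t,K-x)\ge r\quad\text{for all } i<j\text{ and all } t\in\partial L.
\end{equation}

In the proof of Lemma~\ref{lemma:cubes}, enlarge the cubes to $\prod_k[m_k,m_k+n+1-\eta]$ with $0<\eta<1$, so that the gaps become $(m-\eta,m)$. Then rescale by a rational factor $\delta>0$ with $\delta(n+1)\sqrt n<r$. All the properties in that lemma are retained. A point covered by only one color has each of its coordinates in a gap, so it lies within $\eta\delta\sqrt n$ of the lattice $\delta\mathbb Z^n$. This lattice is at a positive distance from $\partial L$. Hence, for small $\eta$, every point of $\partial L$ is covered by at least two colors.

Define the labels and the sets $S(t)$ as before. If $t\in\partial L$ lies in cubes of colors $i\ne j$, then by~\eqref{equation:margin2} at least one of these two cubes satisfies~\eqref{equation:label}. Therefore
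\begin{equation}
\label{equation:boundary}
t\notin A_{S(t)}\quad\text{for all } t\in\partial L.
\end{equation}

Lemma~\ref{lemma:outside}, with $D=L$, gives a continuous choice $f(t)\in A_{S(t)}\setminus L$. Let $g(t)$ be the point where the segment $[c,f(t)]$ crosses $\partial L$. Since $c\in\inte L$, this defines a continuous map $g:L\to L$. Both ends of the segment lie in $A_{S(t)}$, so $g(t)\in A_{S(t)}\cap\partial L$. A fixed point of $g$ now contradicts~\eqref{equation:boundary}.
\end{proof}

\section{Optimization argument for strictly convex generating sets}
\label{section:optimization}

Holmsen and Karasev ask in~\cite[Section~5]{hk2017} for a more elementary proof of their results, and suggest the optimization method of~\cite{ba1982} as a candidate. We show that B\'ar\'any's nearest point argument does work when $K$ is strictly convex, that is, when every nonzero linear function has a unique maximizer on $K$. Below we identify a vector $p$ with the function $(p,\cdot)$.

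\begin{proof}[Second proof of Theorem~\ref{theorem:main} for strictly convex $K$]
Again let all $X_i$ be nonempty. For a nonempty subset $S$ of a transversal, write $K=A_S+T_S$. Then $0\notin T_S$, because $A_S\not\subseteq K$. The formula $s_{T_S}=s_K-s_{A_S}$ shows that $T_R\subseteq T_S$ for $\emptyset\ne R\subseteq S$.

Choose a transversal $S=\{x_0,\ldots,x_n\}$ and a point $q\in T_S$ with $|q|$ as small as possible. Put $p=-q$, let $b$ be the maximizer of $p$ on $K$, and put $t=b-q$. Since $(p,t)=s_K(p)+|q|^2$, we have $t\notin K$. We claim that for every transversal $S'$,
\begin{equation}
\label{equation:claim}
q\in T_{S'}\quad\Longrightarrow\quad t\in A_{S'}\ \text{ and }\ (p,t)=s_{A_{S'}}(p).
\end{equation}
Indeed, $q$ is then the point of $T_{S'}$ nearest to the origin, so it maximizes $p$ on $T_{S'}$. If $a$ maximizes $p$ on $A_{S'}$, then $a+q$ maximizes $p$ on $K$. Thus $a+q=b$ and $a=t$.

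By~\eqref{equation:claim}, the sets $K-x_0,\ldots,K-x_n$ have a common point, but have none in the halfspace $H=\{y:(p,y)>(p,t)\}$. By the classical Helly theorem, some $n+1$ of these $n+2$ convex sets have empty intersection, and $H$ must be among them. So for some $i$ the point $t$ maximizes $p$ on $A_R$, where $R=\{x_j:j\ne i\}$. If $q'$ maximizes $p$ on $T_R$, then $t+q'=b$, and so $q'=q$.

Thus $q\in T_R\subseteq T_{R\cup\{x\}}$ for every $x\in X_i$, and~\eqref{equation:claim} gives $t\in K-x$. Hence $t\in A_{X_i}\setminus K$, as required.
\end{proof}

This argument relies on the uniqueness of $b$, so it does not cover polytopes, whereas the proof in Section~\ref{section:proof} covers all generating sets. We leave open the remaining part of the question from~\cite{hk2017}.

\begin{question}
Does Theorem~\ref{theorem:main} have a comparably short proof by optimization when $K$ is not strictly convex?
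\end{question}

\end{document}
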